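\documentclass[letterpaper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\kth}{k_{\mathrm{th}}}
\newcommand{\e}{\mathbf{e}}

\title{Reconstruction of grid colourings by peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-deck of a coloured $d$-dimensional $n$-grid is the multiset of its $k\times\ldots\times k$ subgrids. Demidovich, Panichkin and Zhukovskii showed that, for all $d,r\geq 2$, with high probability a uniformly random $r$-colouring is determined by its $k$-deck if $k\geq(d\log_r n)^{1/d}+1/d+\varepsilon$, and is not if $k\leq(d\log_r n)^{1/d}-\varepsilon$. Above the threshold, they recover the colouring in linearithmic time.

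We give a short self-contained proof of this theorem. Our algorithm starts in a corner and repeats one move: if only one unused card fits next to a known subgrid, it is placed there. The algorithm is deterministic, runs in linear time, and proves that the colouring is unique whenever it succeeds.
\end{abstract}

\section{Introduction}

In a shotgun assembly problem, one has to recover a structure from small pieces whose locations have been lost. Such problems first arose in DNA sequencing~\cite{AMRW,DFS}, and Mossel and Ross~\cite{MR} formulated them for general labelled graphs. This paper is about one of their basic examples, the randomly coloured grid.

Fix integers $d,r\geq 2$, and let $C$ be a uniformly random $r$-colouring of the grid $H_n^d$ with vertex set $[n]^d$. For $k\leq n$, put $m=n-k+1$. A {\it position} is a point $x\in[m]^d$, and its {\it box} is $B_x=x+\{0,\ldots,k-1\}^d$. The {\it card} at $x$ is the colouring of $B_x$, taken up to translation. Thus, as in~\cite{DPZ,DL,NP}, the orientation of a card is known. The {\it $k$-deck} is the multiset of all $m^d$ cards, and a colouring is {\it reconstructible} if no other colouring has the same $k$-deck.

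\begin{question}
For which $k=k(n)$ is $C$ reconstructible with high probability\footnote{That is, with probability $1-o(1)$ as $n\to\infty$, abbreviated to `whp' below.}, and how fast can it be recovered?
\end{question}

In dimension one the threshold is $2\log_r n$~\cite{AMRW,DFS}. For $d\geq 2$, Mossel and Ross~\cite{MR} located it up to a constant factor, and Ding and Liu~\cite{DL} proved that it is asymptotic to
$$
\kth:=(d\log_r n)^{1/d}.
$$
Narayanan and Yap~\cite{NP} obtained two-point concentration for $d=r=2$. Demidovich, Panichkin and Zhukovskii~\cite[Theorem 1.1]{DPZ} extended it to all $d$ and $r$, with an algorithm running in time $O(N\log N)$, where $N=m^dk^d$ is the size of the deck. We give a simpler proof of their theorem, which also removes the logarithm from the running time.

\begin{theorem}
Fix $d,r\geq 2$ and $\varepsilon>0$.
\begin{enumerate}
\item For $k\leq\kth-\varepsilon$, whp $C$ is not reconstructible.
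\item For $k\geq\kth+\frac1d+\varepsilon$, whp $C$ is reconstructible. Moreover, there is a deterministic algorithm that runs in time\footnote{In the usual RAM model with words of $O(\log N)$ bits.} $O(N)$ on every deck and whp outputs $C$.
\end{enumerate}
\label{th:grids}
\end{theorem}

The algorithm of~\cite{DPZ} starts from a random card and tests a candidate for the next position by trying to attach further cards to it. Its analysis consists of estimates for three types of extension, extra runs that establish uniqueness, a bound on the cost of looking ahead, and a derandomisation. None of these is needed here.

\paragraph{Proof strategy.}

Let $\e_1,\ldots,\e_d$ be the standard basis of $\mathbb{Z}^d$. Two positions are {\it adjacent} if they differ by some $\pm\e_i$, and distances are measured in the $\ell_\infty$-norm. The sets $B_x\cap(B_x+\e_i)$ and $B_x\cap(B_x-\e_i)$ are the {\it upper} and the {\it lower $i$-face} of $x$; we use the same names for the corresponding parts of a card. Adjacent positions have a common face. Distinct faces $F$ and $F+w$ are {\it twins} if $C(v)=C(v+w)$ for all $v\in F$.

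We grow the colouring from a corner, across faces that only one card fits. As soon as a box is fully coloured, we delete its card from the deck, {\it even if that card was never placed}. Twins are rare, so this process passes within distance
$$
L:=\lceil\ln^3 n\rceil
$$
of every position. Suppose that it leaves some holes. Then a face that blocks the way into a hole must have a twin {\it at a hole}, since all other cards have been deleted. Furthermore, every hole is blocked from two opposite sides. It is therefore enough to exclude the following configuration.

Call a face {\it $s$-close} to a position $y$ if it is a face of a position at distance at most $s$ from $y$. A non-empty set $U$ of positions is a {\it stopping set} if, for every $y\in U$, there are two disjoint faces $L$-close to $y$, each having a twin that is a face of a position in $U$.

\begin{lemma}
If $\kth+\frac1d+\varepsilon\leq k\leq\ln n$, then whp there is no stopping set.
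\label{lm:main}
\end{lemma}

Several ingredients come from earlier work. The 0-statement is proved by the counting argument of~\cite{DPZ,NP}. Extension across a unique overlap appears in~\cite{MR}. Starting in a corner and percolating through unique overlaps are the first two steps of Ding and Liu~\cite{DL}. Claim~\ref{cl:fresh} is a case of the constraint graph bound used in~\cite{BFM,NP}. Peeling and stopping sets are borrowed from the decoding of erasure codes~\cite{DPTRU,LMSS}. The proof of Lemma~\ref{lm:main} is a relative of the bicycle count of Chv\'atal and Reed~\cite{CR} and of the count of rainbow paths in~\cite{DPZ}. The new point is to exploit the deletion of cards: the algorithm of~\cite{DPZ} also discards the cards it places, but its error bounds count competitors from the entire grid. No result of these papers is used below.

Section~\ref{sc:lower} contains the 0-statement, Section~\ref{sc:lemma} the proof of Lemma~\ref{lm:main}, and Section~\ref{sc:upper} the algorithm and the 1-statement.

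\section{Proof of Theorem~\ref{th:grids}}

Throughout, $n$ is sufficiently large. We shall use that $n^d=r^{\kth^d}$ and $\kth^{d-1}=\Omega(\sqrt{\ln n})$.

\subsection{Lower bound}
\label{sc:lower}

If $k\leq\kth-\varepsilon$, then the number of possible cards is $r^{k^d}\leq n^d\exp[-\Omega(\sqrt{\ln n})]$. A deck is specified by the multiplicities of these cards, so there are at most $(n^d+1)^{r^{k^d}}=r^{o(n^d)}$ decks. Distinct reconstructible colourings have distinct decks. Hence they make up a vanishing fraction of all $r^{n^d}$ colourings.

\subsection{Proof of Lemma~\ref{lm:main}}
\label{sc:lemma}

From now on, $k\geq\kth+\frac1d+\varepsilon$. Let $f=k^d-k^{d-1}$ be the size of a face, and let $q=n^dr^{-f}$. Since $f$ increases with $k$, we have $f\geq\kth^d+(d\varepsilon-o(1))\kth^{d-1}$. Thus $q\leq\exp[-\Omega(\sqrt{\ln n})]$, and in particular
\begin{equation}
L^{2d}q\to 0.
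\label{eq:q}
\end{equation}

Consider a sequence of pairs of faces $(F_1,F_1'),\ldots,(F_t,F_t')$, where each $F_j'\neq F_j$ is a translate of $F_j$. Call it {\it fresh} if each $F_j$ is disjoint from all faces of the preceding pairs. A single pair is always fresh.

\begin{claim}
The probability that all $t$ pairs of a fixed fresh sequence are twins is at most $r^{-tf}$.
\label{cl:fresh}
\end{claim}

\begin{proof}
Expose all colours outside $F_t$. This decides whether the first $t-1$ pairs are twins. If $F_t'=F_t+w$ is a twin of $F_t$, then each $v\in F_t$ has the colour of the first of the vertices $v+w,v+2w,\ldots$ that lies outside $F_t$. So at most one of the $r^f$ colourings of $F_t$ makes the last pair twins, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
At most $K:=2d(6L+1)^d$ faces are $3L$-close to a given position, and $K^2q\to0$ by~\eqref{eq:q}. By Claim~\ref{cl:fresh}, the probability that some pair of twins is $3L$-close to a single position is at most $n^dK^2r^{-f}=K^2q$. We may thus assume that there is no such pair. Note also that, as $k\leq L$, faces that are $L$-close to two positions at distance more than $3L$ are disjoint.

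Let $U$ be a stopping set. For every $y\in U$, fix two faces and their twins as in the definition, and draw an arc from $y$ to a position in $U$ carrying each of the twins. Among the directed paths whose vertices are at pairwise distances more than $3L$, take a longest one, $y_1\ldots y_t$. For $j<t$, the arc $y_jy_{j+1}$ comes from a face $F_j$ that is $L$-close to $y_j$ and has a twin $T_j$ that is a face of $y_{j+1}$.

Let $F^+,F^-$ be the two disjoint faces fixed for $y_t$, and let $T^+,T^-$ be their twins. By our assumption, both arcs leaving $y_t$ end at distance more than $3L$ from $y_t$. In particular, $T^+$ is disjoint from $F^-$. Since the path cannot be extended, each of these arcs ends within distance $3L$ of one of $y_1,\ldots,y_{t-1}$. Hence $t\geq 2$, and each of $T^+,T^-$ is $3L$-close to one of these positions.

Now drop the last arc of the path, and use the two arcs leaving $y_t$ instead. We get $t$ pairs of twins
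$$
(T_1,F_1),\ \ldots,\ (T_{t-2},F_{t-2}),\ (F^+,T^+),\ (F^-,T^-).
$$
This sequence is fresh. Indeed, the first $j$ pairs, for $j\leq t-2$, consist of faces that are $L$-close to positions among $y_1,\ldots,y_{j+1}$. So $T_j$ misses all pairs before it, and $F^+,F^-$ miss the first $t-2$ pairs. Finally, $F^-$ misses $F^+$ and $T^+$.

It remains to count such sequences. There are at most $n^{dt}$ choices of $y_1,\ldots,y_t$, at most $t^2$ choices of the positions to which $T^+$ and $T^-$ are $3L$-close, and then at most $K$ choices for each of the $2t$ faces. By Claim~\ref{cl:fresh}, the probability that one of these fresh sequences consists of twins is at most
$$
\sum_{t\geq 2}n^{dt}\,t^2K^{2t}\,r^{-tf}=\sum_{t\geq 2}t^2(K^2q)^t=o(1).\qedhere
$$
\end{proof}

\subsection{Upper bound}
\label{sc:upper}

\subsubsection{The algorithm}

The algorithm maintains a partial colouring of $[n]^d$, initially empty. To {\it place} a card at $x$ is to copy its colours to $B_x$. A position is {\it settled} once its whole box is coloured. Whenever a position becomes settled, one copy of the card seen in its box is deleted from the deck.

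\medskip

\noindent\textsc{Algorithm A}
\begin{enumerate}
\item[A1] Find a card whose lower $i$-face, for every $i\in[d]$, is coloured differently from the upper $i$-faces of all cards. Place it at $\mathbf{1}=(1,\ldots,1)$. If there is no such card, reject.
\item[A2] Repeat the following move while it is possible. Choose an unsettled position $x$ and an adjacent settled position such that exactly one remaining card (counted with multiplicity), when put at $x$, agrees with the known colours on their common face. Place this card at $x$.
\item[A3] If all positions are settled, output the colouring. Otherwise, reject.
\end{enumerate}

Let $C'$ be {\it any} colouring with the given deck. Then, after every placement, the partial colouring agrees with $C'$, and the remaining deck consists of the cards of $C'$ at the unsettled positions. Indeed, if $x_i>1$, then the lower $i$-face of $x$ is the upper $i$-face of $x-\e_i$, so the card found in A1 can occur in $C'$ only at $\mathbf{1}$. In A2, the card of $C'$ at $x$ is still in the deck and fits, so it is the one that is placed. Consequently, if the algorithm does not reject, then its output is the only colouring with the given deck. It remains to show that whp the algorithm does not reject, and to bound its running time.

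Call a position {\it good} if none of its faces has a twin. If $\mathbf{1}$ is good, then its card qualifies in A1, since a lower $i$-face of $\mathbf{1}$ is not an upper $i$-face of any position. In this case, the following holds at the end of A2.
\begin{itemize}
\item[$(*)$] The common face of a settled position and an adjacent unsettled position has a twin that is a face of an unsettled position. In particular, neither of the two adjacent positions is good.
\end{itemize}
To see this, let $x$ be the unsettled position and $F$ the common face. As no move is possible, the card at another unsettled position $z$ also fits at $x$. Then $F+(z-x)$ is the required twin.

If $k>\ln n$, then $f\geq\frac12\ln^2n$, and the expected number of pairs of twins is at most $2dn^{2d}r^{-f}=o(1)$. So whp all positions are good, and by $(*)$ they all get settled. In the next two sections, we assume that $k\leq\ln n$.

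\subsubsection{Most slices are clean}

A {\it cube} is a translate of $[L]^d$ contained in $[m]^d$. The $2^d$ cubes that contain a corner of $[m]^d$ are the {\it corner cubes}. Fixing the $i$th coordinate in a cube gives one of its $L$ {\it $i$-slices}. A slice is {\it clean} if all its positions are good.

\begin{claim}
Whp all positions in the corner cubes are good and, for every cube and every $i\in[d]$, more than half of its $i$-slices are clean.
\label{cl:slices}
\end{claim}

\begin{proof}
A face has at most $n^d$ translates in the grid, so a fixed position fails to be good with probability at most $2dq$. Together with~\eqref{eq:q}, this gives the first assertion.

Let $M=\lceil\ln n\rceil$. For a cube $Q$, take a longest fresh sequence of pairs of twins in which the first face of every pair is a face of a position in $Q$. By Claim~\ref{cl:fresh} and~\eqref{eq:q}, it has at least $M$ pairs with probability at most
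$$
(2dL^d\cdot n^d)^Mr^{-Mf}=(2dL^dq)^M=o(n^{-d}).
$$
So whp, for every $Q$, the sequence contains fewer than $2M$ faces. If $x\in Q$ is not good, then $B_x$ meets one of these faces, as otherwise the sequence could be extended. The positions whose boxes meet a given face lie in at most $2k$ of the $i$-slices. Thus at most $4Mk<L/2$ of the $i$-slices are not clean.
\end{proof}

\subsubsection{All positions get settled}

Assume that the conclusions of Lemma~\ref{lm:main} and Claim~\ref{cl:slices} hold. Then $\mathbf{1}$ is good, and we consider the state at the end of A2.

We first show that {\it all clean slices of all cubes are settled}. By $(*)$, a clean slice that contains a settled position is entirely settled. Every cube has clean slices in each of the $d\geq2$ directions, and its slices in different directions intersect. So, if one clean slice of a cube is settled, then all its clean slices are. This is the case for the cube containing $\mathbf{1}$. Suppose that it is the case for a cube $Q$, let $Q'=Q\pm\e_i$ be another cube, and take $j\neq i$. More than half of the $j$-slices are clean in each of $Q$ and $Q'$, so some hyperplane $x_j=c$ cuts a clean slice from both. These two slices intersect, and hence the clean slices of $Q'$ are settled too. All cubes can be reached in this way.

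Let $U$ be the set of unsettled positions, and suppose that $y\in U$. The corner cubes consist of clean slices, so $y$ lies in none of them. Thus $L<y_i\leq m-L$ for some $i$. Each of the two segments
$$
y+\e_i,\ \ldots,\ y+L\e_i\qquad\text{and}\qquad y-\e_i,\ \ldots,\ y-L\e_i
$$
crosses all $i$-slices of some cube, and so contains a settled position. Let $x^+$ and $x^-$ be the settled positions nearest to $y$ in the first and in the second segment. Let $F^+$ be the lower $i$-face of $x^+$, and let $F^-$ be the upper $i$-face of $x^-$. Both faces are $L$-close to $y$, and by $(*)$ each has a twin that is a face of a position in $U$.

These two faces are disjoint. Indeed, $B_y$ contains an uncoloured vertex $v$. The boxes $B_{x^+}$ and $B_{x^-}$ are obtained by shifting $B_y$ in the directions $\e_i$ and $-\e_i$, and neither contains $v$. So the $i$th coordinate is greater than $v_i$ on all of $B_{x^+}$, and smaller than $v_i$ on all of $B_{x^-}$.

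We have shown that $U$, if non-empty, is a stopping set. Therefore $U=\varnothing$. Algorithm A outputs $C$, and $C$ is reconstructible.

\subsubsection{Running time}

For each of the $2d$ faces of a card, group the cards into {\it buckets} according to the colouring of that face. Store the cards and the colourings of their faces in prefix trees, and the buckets as doubly linked lists. This takes time $O(N)$, and afterwards any card or bucket can be found in time $O(k^d)$. In particular, A1 takes time $O(N)$.

Each position keeps a count of the uncoloured vertices in its box. There are $N$ incidences between vertices and boxes, so all updates of these counts take time $O(N)$. When a position becomes settled, we delete its card from its $2d$ buckets. For each unsettled neighbour $x$, we also leave a {\it request} for $x$ at the bucket of the cards that fit the common face at $x$. This costs $O(k^d)$ per position.

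Once a bucket is down to one card, its requests, including any later ones, are passed to a common queue. Step A2 serves this queue. If the requested position $x$ is already settled, the request is dropped. Otherwise the bucket holds just the card of $x$, which we place in time $O(k^d)$. When the queue is empty, no move is possible. There are at most $2dm^d$ requests, so the total time is $O(m^dk^d)=O(N)$. This completes the proof of Theorem~\ref{th:grids}.\qed

\section{Discussions}

The lower bound on $k$ enters the proof of the 1-statement only through~\eqref{eq:q}. So Algorithm A succeeds whp whenever $n^dr^{-(k^d-k^{d-1})}=o(\ln^{-6d}n)$. Similarly, the 0-statement holds whenever $n^dr^{-k^d}/\ln n\to\infty$. It would be interesting to know how the algorithm behaves between these two ranges, where a typical card may be unique although its faces have many twins.

Two variants, tori and cards of unknown orientation, are discussed in remarks in~\cite{DPZ}, and we have not treated them. For non-uniform colour distributions, Gaudio, Guan and Jin~\cite{GGJ} proved a 0-statement in terms of entropy and conjectured that it is sharp. The proof of Claim~\ref{cl:fresh} relies on uniformity, and we do not know whether peeling reaches their bound.

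\end{document}
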